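# Large deviation principle for Betti numbers of random Čech complexes in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a large deviation principle for the $k$th Betti number of a random Čech complex in dimension $d\ge3$, for every $1\le k<d/2$. It covers the sparse, critical and dense regimes, inhomogeneous densities, and both Poisson and binomial input. Deviations of size $N$ have speed $N^{1/(k+1)}\log N$ and rate function $\kappa x^{1/(k+1)}$, where $\kappa$ is given by a variational formula. They are caused by a single condensate of points placed with polynomial precision. For the first Betti number in dimension three we compute $\kappa$, which equals $9$ in the critical regime. We also determine exactly when the Poissonian principle of Hirsch and Owada extends to these Betti numbers. The proof extracts a semi-algebraic model from an arbitrary configuration with many cycles and uses the Tarski–Seidenberg theorem to reproduce it at all large scales.

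## 1. Introduction

This paper determines the exponential cost of producing too many cycles in a random Čech complex in dimension $d\ge3$. Recall that real random variables $Z_n$ obey a *large deviation principle* (LDP) with speed $b_n$ and rate function $I$ if, for all Borel sets $A$,
$$
-\inf_{\operatorname{int}A}I\le\liminf_{n\to\infty}b_n^{-1}\log\mathbb P(Z_n\in A)\le\limsup_{n\to\infty}b_n^{-1}\log\mathbb P(Z_n\in A)\le-\inf_{\bar A}I .
$$

Let $\beta_{k,n}$ be the $k$th Betti number of the Čech complex with radius $r_n$ on about $n$ random points. One speaks of the *sparse*, *critical* or *dense* regime according as $nr_n^d$ tends to zero, to a positive constant or to infinity. The typical size of $\beta_{k,n}$ in these regimes is studied in [K, YSA, BW], respectively.

Much less is known about large deviations. In the sparse regime, Hirsch and Owada [HO1] proved an LDP with Poissonian rate function for component counts, and deduced one for Betti numbers in the plane. They conjectured that the latter extends, at least partially, to higher dimensions. They also left the other regimes and inhomogeneous input open. Subsequent work treats lower tails [HW2], moderate deviations [ST], component counts in the dense regime [HO2] and cubical complexes [KHMT]. To our knowledge, no LDP has been available for $\beta_{k,n}$ with $k\ge1$ and $d\ge3$.

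The obstacle is superlinear growth, which also rules out the general theorems of [SeY, ScY]. Edelsbrunner and Pach [EP] showed that the largest possible $k$th Betti number of a Čech complex on $m$ points has order $m^{\min\{k+1,\lceil d/2\rceil\}}$. This suggests a condensation effect, as found for edge counts by Chatterjee and Harel [CH] and for power-weighted edge lengths in [HW1]. However, crowding points together usually destroys homology, and only $O(m)$ cycles can survive a fixed relative change of the radius [EKK]. A condensate must therefore be finely tuned, and the tuning contributes to the leading order of its cost. A sharp result requires control of the volume of the set of *all* configurations with many cycles.

We obtain this control for $1\le k<d/2$. For instance, in the critical regime our main theorem gives
$$
\log\mathbb P\big(\beta_{k,n}\ge\mathbb E\beta_{k,n}+xn\big)\sim-\kappa\,(xn)^{1/(k+1)}\log n,\qquad x>0,
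$$
where $\kappa\in(0,\infty)$ depends only on $d$ and $k$. For $d=3$ and $k=1$ we find $\kappa=9$.

Section 2 states the main results, Section 3 specializes them to the three regimes, and Section 4 contains the proofs. For the upper bound, we charge each point according to the volume of a small semi-algebraic set containing it and many other points. This is in the spirit of the container method [BMS, SaT]. We then sample boundedly many points and enlarge them to semi-algebraic sets, using an argument of Fox, Pach and Suk [FPS1]. A geometric lemma shows that independent uniform points in these sets create cycles as efficiently as the original configuration. The existence of such sets is a first-order property of the scale, so it passes from a subsequence to all large scales. This is why the two bounds match.

We close with the limitations of the method. It does not cover the degrees $k\ge d/2$, such as voids in dimension three. We evaluate the variational formula only for $(d,k)=(3,1)$. Lower deviations are shown to be negligible at our speed, and their finer asymptotics are not addressed.

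## 2. Model and main results

Fix $d\ge3$ and $1\le k<d/2$, and put $q:=k+1$. Let $f$ be a bounded probability density on the torus $\mathbb R^d/\mathbb Z^d$ that is bounded away from zero on some ball, and let $f_*\ge0$ be its essential infimum. After rescaling, this includes the uniform distribution on a cube. Let $\mathcal P_n$ be a Poisson process with intensity $nf$.

The Čech complex $\check C(\mathcal X,r)$ consists of those subsets of $\mathcal X$ whose closed balls of radius $r$ have a common point. We write $\beta_{k,n}:=\beta_k(\check C(\mathcal P_n,r_n))$, with coefficients in any field. With $\omega_d$ the volume of the unit ball, set
$$
\lambda_n:=nr_n^d,\qquad v_n:=n\min\{1,\lambda_n\}^{k+1}e^{-\omega_df_*\lambda_n}.
$$
We study deviations of size $N_n$ and assume that, for some $\alpha\ge0$ and $\gamma\in(0,1]$,
$$
\lambda_n=n^{-\alpha+o(1)},\qquad N_n=n^{\gamma+o(1)},\qquad v_n\le N_n^{1+o(1)}.\tag{2.1}
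$$
In the examples of Section 3, $N_n$ has the order of $\mathbb E\beta_{k,n}$.

To define the constant, let $\operatorname{rad}(\sigma)$ be the radius of the smallest ball containing a finite set or tuple $\sigma$ in $\mathbb R^d$. Put
$$
s(\sigma):=1-\operatorname{rad}(\sigma)^2,\qquad \Gamma(\sigma):=\{y\in\mathbb R^d:\operatorname{rad}(\sigma\cup\{y\})\le1\}.
$$
At radius one, $\sigma$ is a face if its *slack* $s(\sigma)$ is nonnegative, and $\Gamma(\sigma)$ is the set of points that extend it.

A *design* consists of an integer $K\ge q$, a nonempty family $H$ of $q$-element subsets of $\{1,\dots,K\}$, and exponents $a_1,\dots,a_K\ge0$. For Borel sets $S_1,\dots,S_K\subset\mathbb R^d$ and $e\in H$, write $S_e:=\prod_{i\in e}S_i$. The sets *realize the design at scale $m$* if the following hold.

**(D1)** $\operatorname{vol}(S_i)\ge m^{-a_i}$ for every $i$.

**(D2)** For each $e\in H$ there is $s_e>0$ such that $s_e\le s(\sigma)\le2s_e$ for all $\sigma\in S_e$.

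**(D3)** $\operatorname{vol}(\Gamma(\sigma)\cap S_j)\le\operatorname{vol}(S_j)/m$ for all $e\in H$, $\sigma\in S_e$ and $j\le K$.

A design is *feasible* if, for some $R$, it is realized by subsets of $[0,R]^d$ at all sufficiently large real scales. For $\theta\ge0$, define
$$
\kappa_{d,k}(\theta):=\inf_{\text{feasible designs}}\ (\#H)^{-1/q}\sum_{i=1}^K\Big(\frac{1+a_i}{q}+\theta\Big).\tag{2.2}
$$

**Theorem 2.1.** *Under (2.1), the sequence $(\beta_{k,n}-\mathbb E\beta_{k,n})/N_n$ obeys an LDP with speed $N_n^{1/q}\log N_n$ and rate function*
$$
I(x)=\begin{cases}\kappa_{d,k}(\alpha/\gamma)\,x^{1/q},&x\ge0,\\ \infty,&x<0.\end{cases}
$$

The rate function depends neither on $f$ nor on the coefficient field. The next result shows that it is nondegenerate.

**Proposition 2.2.** *For every $\theta\ge0$,*

*(i) $(q!)^{1/q}(q^{-1}+\theta)\le\kappa_{d,k}(\theta)\le3d+k-1+q\theta$;*

*(ii) $\kappa_{3,1}(\theta)=9+2\theta$.*

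We can also describe how the deviation occurs.

**Theorem 2.3.** *Assume (2.1) and let $x>\delta_0>0$. There is $R$ such that, conditionally on $\beta_{k,n}\ge\mathbb E\beta_{k,n}+xN_n$, the following hold with probability tending to one.*

*(i) Some $\mathcal Y\subset\mathcal P_n$ with at most $RN_n^{1/q}$ points and diameter at most $Rr_n$ satisfies $\beta_k(\check C(\mathcal Y,r_n))\ge(x-\delta_0)N_n$.*

*(ii) Deleting a suitable set of at most $RN_n^{1/q}$ points brings the Betti number within $\delta_0N_n$ of $\mathbb E\beta_{k,n}$.*

**Corollary 2.4.** *Theorems 2.1 and 2.3 remain true if $\mathcal P_n$ is replaced by $n$ independent points with density $f$.*

## 3. Applications to the three regimes

**Example 3.1 (Critical regime).** If $\lambda_n\to\lambda\in(0,\infty)$, then (2.1) holds with $N_n=n$, $\alpha=0$ and $\gamma=1$. In dimension three, for every $\lambda$ and $x>0$,
$$
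\log\mathbb P\big(\beta_{1,n}\ge\mathbb E\beta_{1,n}+xn\big)\sim-9\sqrt{xn}\,\log n .
$$

**Example 3.2 (Dense regime).** Let $f\equiv1$ and $\lambda_n\to\infty$, with $\omega_d\lambda_n/\log n\to1-\gamma\in[0,1)$. The bounds of [BW] give $\mathbb E\beta_{k,n}=v_nn^{o(1)}$, so we may take $N_n=\mathbb E\beta_{k,n}$. Thus $\beta_{k,n}/\mathbb E\beta_{k,n}$ obeys an LDP with rate function $\kappa_{d,k}(0)(x-1)^{1/q}$ on $[1,\infty)$.

**Example 3.3 (Sparse regime).** Let $\lambda_n=n^{-\alpha+o(1)}\to0$ with $0\le\alpha<1/q$. The mean has order $\rho_n:=n^{k+2}r_n^{d(k+1)}$ by [K], and (2.1) holds with $N_n=\rho_n$ and $\gamma=1-q\alpha$. In dimension three,
$$
\log\mathbb P\big(\beta_{1,n}\ge\mathbb E\beta_{1,n}+x\rho_n\big)\sim-\sqrt{x\rho_n}\,(8\log\rho_n+\log n).
$$

We compare this with [HO1]. For a homogeneous Poisson process of intensity $n$ on $[0,1]^d$, let $U_n$ count the components isomorphic to the boundary of a $(k+1)$-simplex. Suppose that $\lambda_n\to0$ and $\rho_n\to\infty$. By [HO1, Section 3], $U_n/\rho_n$ obeys an LDP with speed $\rho_n$ and rate function $x\log(x/\mu)-x+\mu$ on $[0,\infty)$, for a constant $\mu>0$. In the plane, the Betti number inherits this LDP. In higher dimensions it does so only in a very narrow window.

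**Theorem 3.4.** *In this setting, with $1\le k<d/2$, the sequence $\beta_{k,n}/\rho_n$ obeys the same LDP as $U_n/\rho_n$ if and only if $\rho_n^{k/(k+1)}=o(\log n)$.*

## 4. Proofs

We rescale so that all balls have radius one, and write $\beta(Y):=\beta_k(\check C(Y,1))$. The letters $c$ and $C$ denote positive constants that do not depend on $n$ or $m$.

### 4.1. Two geometric lemmas

A $q$-tuple is *critical* if deleting any entry decreases its radius. By Carathéodory's theorem, a critical tuple is affinely independent and lies on the boundary of its smallest enclosing ball, whose center is in the relative interior of its convex hull. The *degree* of a $k$-face is the number of $(k+1)$-faces containing it. Given a large parameter $m$, a $k$-face is *light* if its degree is at most $\log m$.

**Lemma 4.1.** *If $\#Y\le C_0m$, then $\check C(Y,1)$ has at least $\beta(Y)-O(m^q/\log m)$ light critical $k$-faces.*

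*Proof.* We use a random ordering of $Y$, as in the Caro–Wei bound. Suppose that $\sigma\cup\{y\}$ is a face and that $y$ precedes all vertices of the $k$-face $\sigma$. Modulo boundaries, $\sigma$ is then a combination of $k$-faces with smaller sum of ranks. Hence the $k$-chains modulo boundaries are spanned by the faces that have no such $y$. Taking expectations,
$$
\beta(Y)\le\sum_\sigma\frac q{q+\deg\sigma}\le\#\{\text{light faces}\}+O(m^q/\log m).
$$
A noncritical face has the form $\tau\cup\{x\}$, with $x$ in the smallest ball containing $\tau$. If it is light, at most $1+\log m$ points of $Y\setminus\tau$ lie in that ball. So there are only $O(m^k\log m)$ light noncritical faces. $\square$

We abbreviate the tuple $(\tau,x)$ to $\tau x$. The next lemma says that, at a fixed slack, "$\tau xy$ is a face" is nearly an equivalence relation between $x$ and $y$.

**Lemma 4.2.** *Let $\tau$ be a $k$-tuple and $s>0$. Suppose that $\tau x$ is critical and $s\le s(\tau x)\le2s$ for all $x\in S$. Then for each $y\in S$, the set $\{x\in S:y\in\Gamma(\tau x)\}$ splits into at most $C_d$ classes such that $x'\in\Gamma(\tau x)$ whenever $x$ and $x'$ are in the same class.*

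*Proof.* Let $F$ be the affine space of points equidistant from the entries of $\tau$, let $c_0$ be its intersection with their affine hull, and let $x_1$ be one entry. For $x\in S$, the center of the smallest ball containing $\tau x$ is $c(x)=c_0+h(x)u(x)\in F$, with $h(x)>0$ and $\|u(x)\|=1$. Define $\varrho>0$ by
$$
\varrho^2:=1-\|c_0-x_1\|^2=h(x)^2+s(\tau x).
$$
Then $s/(2\varrho)\le\varrho-h(x)\le\sqrt{2s}$.

By criticality, the component of $x-c_0$ parallel to $F$ is a positive multiple of $u(x)$. Hence a point $z\in F$ is at least as close to $x$ as to $x_1$ exactly when $\langle z-c_0,u(x)\rangle\ge h(x)$. The point $z=c_0+\varrho u(x)$ is therefore within distance one of all entries of $\tau x$. Moreover, $\langle z-c_0,u(x')\rangle=\varrho-\frac\varrho2\|u(x)-u(x')\|^2$. Consequently,
$$
\varrho\|u(x)-u(x')\|\le\sqrt s\quad\Longrightarrow\quad x'\in\Gamma(\tau x).\tag{4.1}
$$

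Conversely, let $z$ be within distance one of all entries of $\tau xy$. Averaging the squared distances with the barycentric weights of $c(x)$ gives $\operatorname{rad}(\tau x)^2+\|z-c(x)\|^2\le1$. So $\|z-c(x)\|\le\sqrt{2s}$, and likewise for $c(y)$. It follows that $\varrho\|u(x)-u(y)\|\le4\sqrt{2s}$. Cut the ball of this radius around $\varrho u(y)$ into $C_d$ pieces of diameter at most $\sqrt s$, and apply (4.1). $\square$

### 4.2. Proof of Proposition 2.2

*Proof of (i).* The lower bound follows from $a_i\ge0$ and $\#H\le K^q/q!$. For the upper bound we use a thickened variant of the short arcs in [EP].

Write $\mathbb R^d=\mathbb R^k\oplus\mathbb R^{d-k}$. Let $p_1,\dots,p_q$ be the vertices of a regular simplex inscribed in the unit sphere of $\mathbb R^k$. Since $d-k\ge q$, there are orthonormal vectors $e_1,\dots,e_q\in\mathbb R^{d-k}$. For small $\ell>0$, let $S_i^0$ consist of the points
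$$
\Big(1-\frac{kt^2}{2q}\Big)p_i+z+te_i+u,\qquad |t|\le\ell,\quad\|z\|\le\ell^4,\quad\|u\|\le\ell^3,
$$
where $z\in\mathbb R^k$, $u\in\mathbb R^{d-k}$ and $u\perp e_i$. Its volume is $c\,\ell^{3d+k-2}$, and the coordinate $t$ of a uniform point is uniform.

We use the standard identity
$$
\operatorname{rad}(x_1,\dots,x_j)^2=\max_w\Big(\sum_iw_i\|x_i\|^2-\Big\|\sum_iw_ix_i\Big\|^2\Big),\tag{4.2}
$$
where $w$ ranges over probability vectors. Take $x_i\in S_i^0$ with coordinates $t_i$, so that $\|x_i\|^2=1+t_i^2/q+O(\ell^4)$. If $\xi$ is the distance from $w$ to the uniform vector, the expression in (4.2) equals
$$
1+\sum_iw_i(q^{-1}-w_i)t_i^2-c\,\xi^2+O(\xi\ell^2+\ell^4)=1-c\,\xi^2+O(\xi\ell^2+\ell^4).
$$
Hence $\operatorname{rad}(x_1,\dots,x_q)^2=1+O(\ell^4)$. Now add $y\in S_i^0$ with coordinate $t'$. Giving weight $1/(2q)$ to each of $x_i$ and $y$, and weight $1/q$ to the other points, yields
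$$
\operatorname{rad}(x_1,\dots,x_q,y)^2\ge1+\frac{(t_i-t')^2}{4q^2}-O(\ell^4).
$$

Put $S_i:=(1-L\ell^4)S_i^0$ for a large constant $L$. Then (D2) holds for the single edge $\{1,\dots,q\}$. Moreover, $y\in\Gamma(\sigma)\cap S_i$ forces $|t_i-t'|=O(\ell^2)$, so (D3) holds for $\ell=c/m$. After a translation, the design with this single edge is thus feasible whenever all $a_i>3d+k-2$. $\square$

*Proof of (ii).* By (i), only the lower bound remains. Realize a feasible design at a large scale $m$. Passing to subsets, we may assume that $L_i:=\operatorname{diam}S_i\le1/100$, with (D1) and (D3) valid up to constant factors. Fix an edge $\{i,j\}\in H$ and write $s=s_{\{i,j\}}$.

*Step 1: the sets are thin tubes.* Fix $y\in S_j$ and apply (4.1) with $\tau=(y)$. Here $\varrho=1$ and $u(x)=(x-y)/\|x-y\|$. Covering the unit sphere by $O(1/s)$ sets of diameter $\sqrt s$ and using (D3), we get $s=O(1/m)$. In particular $\|x-y\|\ge1$ on $S_i$, so $u$ is 1-Lipschitz there. Hence any set of diameter at most $\sqrt s$ carries a fraction $O(1/m)$ of the volume of $S_i$. The same holds for $S_j$, and so $L_i,L_j>\sqrt s$.

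Choose $y,y'\in S_j$ at distance at least $L_j/2$, and use cylindrical coordinates around the line through them. On $S_i$, both $\|x-y\|^2$ and $\|x-y'\|^2$ equal $4+O(s)$. So the axial coordinate lies in an interval of length $O(s/L_j)$. Given its value, the radial coordinate lies in an interval of length $O(s)$ near $2$. The angle lies in an interval of length $O(L_i)$. Thus
$$
\operatorname{vol}(S_i)\le CL_is^2/L_j,\tag{4.3}
$$
and $S_i$ lies within $O(\sqrt s)$ of a short circular arc. If $t:=cm\sqrt s$ with $c$ small, every ball of radius $t$ therefore carries less than a third of the volume of $S_i$. In particular $L_i\ge t$, and by symmetry $L_j\ge t$.

*Step 2: the tubes are short.* Choose $x_1,x_2\in S_i$ at distance at least $L_i/2$, and $x_3\in S_i$ at distance at least $t$ from both. The three chords are nearly parallel. Hence $|\langle x_1-x_2,x_1-x_3\rangle|\ge cL_it$, and likewise after permuting the indices.

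Put $\hat x:=(1,x,\|x\|^2)\in\mathbb R^5$. The function $\langle x-x_2,x-x_3\rangle$ is a linear functional of $\hat x$ with bounded norm, and it vanishes at $x_2$ and $x_3$. It follows that $\hat x_1,\hat x_2,\hat x_3$ are linearly independent, and that each unit vector in their span has coefficients $O(1/(L_it))$. Choose $y_1,y_2,y_3\in S_j$ in the same way.

We have $4-\|x-y\|^2=B(\hat x,\hat y)$ for a fixed nondegenerate bilinear form $B$ on $\mathbb R^5$. Such a form cannot vanish on a product of two three-dimensional subspaces. By compactness, any two such subspaces contain unit vectors on which $|B|\ge c$. Therefore $c\le Cs/(L_iL_jt^2)$, that is, $L_iL_j\le Cm^{-2}$. Since $t\le\min\{L_i,L_j\}$, we also have $s^2\le CL_iL_j^3m^{-4}$. Now (4.3) gives
$$
\operatorname{vol}(S_i)\le CL_i^2L_j^2m^{-4}\le Cm^{-8}.
$$
So $a_i\ge8$ for every non-isolated vertex of $H$.

*Step 3: the graph $H$ has no triangle.* Let $w_i$ be a unit vector along a chord of $S_i$ of length at least $L_i/2$, and fix $z_i\in S_i$. For an edge $\{i,j\}$ and points $x,x'\in S_i$, $y,y'\in S_j$, condition (D2) gives
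$$
\langle x-x',y-y'\rangle=O(s),\qquad\langle x-x',x+x'-2y\rangle=O(s).
$$
Thus $\langle w_i,w_j\rangle=o(1)$ and $|\langle w_i,z_i-z_j\rangle|\le1/50$. For a triangle of $H$, the three points $z_i$ would have mutual distances $2+o(1)$. All three vectors $w_i$ would then be nearly normal to the plane of these points, contradicting their near orthogonality.

If $H$ has $K'$ non-isolated vertices, Mantel's theorem gives $\#H\le K'^2/4$. The expression in (2.2) is therefore at least $(2/K')K'(9/2+\theta)=9+2\theta$. $\square$

### 4.3. Semi-algebraic tools

A set has *complexity at most $D$* if it is a Boolean combination of at most $D$ polynomial inequalities of degree at most $D$, with arbitrary real coefficients. We use three standard facts.

- *Tarski–Seidenberg theorem* [BCR]. A first-order formula in polynomial inequalities defines a semi-algebraic set, whose complexity is bounded independently of the coefficients. In particular, conditions on $\operatorname{rad}$ and $\Gamma$, as well as criticality, are semi-algebraic.
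- *Sign patterns* [M, Section 6.2]. A list of $j$ polynomials of bounded degree in boundedly many variables has $j^{O(1)}$ sign patterns.
- *Cutting lemma* ([CEGS]; see [FPS2, Lemma 2.1]). Take a finite list of subsets of $\mathbb R^d$ of bounded complexity, with repetitions allowed, and let $t\ge2$. Then $\mathbb R^d$ can be partitioned into $t^{O(1)}$ pieces of bounded complexity, each crossed by at most a fraction $1/t$ of the list. Here a set *crosses* a piece if it meets the piece without containing it.

The next lemma is a version of the density theorem of [FPS1], and the proof follows theirs. We need to retain many of a prescribed family of tuples.

**Lemma 4.3.** *Given $K$ and $D$, there are $D'$ and $C$ with the following property. Let $Y\subset\mathbb R^d$ be finite, let $\mathcal R\subset(\mathbb R^d)^K$ have complexity at most $D$, and let $\mathcal T\subset Y^K\cap\mathcal R$ have density $\delta>0$ in $Y^K$. Then there are sets $S_i$ of complexity at most $D'$ such that $\prod_iS_i\subset\mathcal R$ and $\mathcal T\cap\prod_iS_i$ has density at least $(\delta/2)^C$ in $Y^K$.*

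*Proof.* Suppose that we have $S_1,\dots,S_{i-1}$ and a family $\mathcal T_i\subset\mathcal T$ of density $\delta_i$, such that each $y\in\mathcal T_i$ satisfies $y_j\in S_j$ for $j<i$ and
$$
S_1\times\dots\times S_{i-1}\times\{(y_i,\dots,y_K)\}\subset\mathcal R .
$$
For $i=1$, take $\mathcal T_1=\mathcal T$. For each choice in $Y$ of the $K-1$ coordinates other than the $i$th, list the set of all $y_i\in\mathbb R^d$ for which the displayed inclusion holds. These sets have bounded complexity. Apply the cutting lemma with $t=2/\delta_i$.

The tuples whose listed set crosses the piece containing $y_i$ have density at most $\delta_i/2$. For every other tuple in $\mathcal T_i$, the listed set contains that piece. Take $S_i$ to be the piece that occurs most often among these tuples, and $\mathcal T_{i+1}$ to be the corresponding tuples. $\square$

Volume is not a semi-algebraic function of the parameters of a set; its precise nature is described in [CLR]. An elementary substitute suffices here.

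**Lemma 4.4.** *Fix $R$. One can assign a number $V(S)$ to each semi-algebraic $S\subset[0,R]^d$ so that $V$ is a semi-algebraic function of the parameters in every semi-algebraic family, and*
$$
V(S)\le\operatorname{vol}(S)\le C(\log(1/\delta))^{d-1}V(S)+C\delta,\qquad0<\delta<1/2.
$$

*Proof.* In dimension one, let $V$ be the length. It is semi-algebraic because the members of a family consist of boundedly many intervals. In higher dimensions, let $S^h\subset[0,R]^{d-1}$ be the set of points over which the fiber of $S$ has length at least $h$, and put $V(S):=\sup_{h>0}hV(S^h)$. Both inequalities follow by induction from $\operatorname{vol}(S)=\int_0^R\operatorname{vol}(S^h)\,dh$. For the upper one, split the integral at $\delta$ and use $V(S^h)\le V(S)/h$. $\square$

**Lemma 4.5.** *Fix $R$, $D$ and $A>0$. For large $m$ there is a family $\mathcal F_m$ of $m^{O(1)}$ Borel sets such that every $S\subset[0,R]^d$ of complexity at most $D$ lies in a member of volume at most $\operatorname{vol}(S)+m^{-A}$.*

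*Proof.* Take a grid of mesh $\zeta=cm^{-A}$, and replace $S$ by the union of the grid cubes that meet it. Whether a given cube meets $S$ is a semi-algebraic condition of bounded complexity on the coefficients defining $S$. So only $m^{O(1)}$ unions occur.

The union lies in $S+[-\zeta,\zeta]^d$, which is obtained by adding $d$ axis-parallel segments in turn. At each stage, every line meets the current set in boundedly many intervals. Each addition therefore increases the volume by $O(\zeta)$. $\square$

### 4.4. The cost of a condensate

We first show that feasible designs produce cycles.

**Lemma 4.6.** *Fix a feasible design, the corresponding $R$, and a bounded Borel set $Q\supset[0,R]^d$. Let $X$ be a Poisson process on $Q$ with intensity between $c\lambda$ and $C\lambda$. As $M\to\infty$, with probability at least*
$$
e^{-O(\lambda)}\lambda^{KM}\exp\Big\{-\Big(\sum_i(1+a_i)+o(1)\Big)M\log M\Big\},
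$$
*the process consists of exactly $KM$ points, all in $[0,R]^d$, and $\beta(X)\ge(1-o(1))\,\#H\,M^q$.*

*Proof.* Realize the design at scale $M\log M$, and take $M$ independent uniform points in each $S_i$. By (D2), the edges of $H$ give $\#H\,M^q$ faces of dimension $k$. By (D3), each has positive degree with probability at most $K/\log M$. So with probability at least $1/2$, all but a fraction $2K/\log M$ of them have degree zero.

A face of degree zero appears in no boundary. Hence $\beta$ is at least the number of such faces minus the number of $(k-1)$-faces, and the latter is $O(M^k)$. The favorable ordered configurations thus have volume at least $\frac12\prod_i\operatorname{vol}(S_i)^M$. The Poisson density of ordered configurations is at least $e^{-O(\lambda)}(c\lambda)^{KM}/(KM)!$, and (D1) completes the proof. $\square$

The converse is the main step of the paper. In the rest of this subsection, fix $R,C_0,x>0$ and $\theta\ge0$, and write $\kappa=\kappa_{d,k}(\theta)$.

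**Proposition 4.7.** *If $X$ is a Poisson process on $[0,R]^d$ with intensity at most $m^{-q\theta+o(1)}$, then as $m\to\infty$,*
$$
\mathbb P\big(\#X\le C_0m,\ \beta(X)\ge xm^q\big)\le\exp\big\{-(q\kappa x^{1/q}-o(1))\,m\log m\big\}.
$$

Let $\varepsilon$ be the reciprocal of a large integer, put $A:=1/\varepsilon$, and let $D$ be a constant to be chosen. We attach labels $\ell(y)\in\{0,\varepsilon,2\varepsilon,\dots,A\}$ to the points of a finite set $Y\subset[0,R]^d$ as follows.

Consider $a=A,A-\varepsilon,\dots,\varepsilon$ in this order. As long as some subset of $[0,R]^d$ of complexity at most $D$ and volume at most $m^{-a}$ contains at least $m^{1-\varepsilon}$ unlabeled points, give these points the label $a$ and call that set their *container*. The points left at the end receive the label $0$ and the container $[0,R]^d$.

By construction, every $S\subset[0,R]^d$ of complexity at most $D$ satisfies
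$$
S\text{ contains at least }m^{1-\varepsilon}\text{ points with the same label }a<A\quad\Longrightarrow\quad\operatorname{vol}(S)>m^{-a-\varepsilon}\ge m^{-A}.\tag{4.4}
$$
Define $w(y):=1+q\theta+\ell(y)$ and $W(Y):=\sum_{y\in Y}w(y)$.

**Lemma 4.8.** *There is $C_1$, independent of $\varepsilon$, with the following property. For every small $\varepsilon$ one can choose $D$ so that, for all large $m$, every $Y\subset[0,R]^d$ with $\#Y\le C_0m$ and $\beta(Y)\ge xm^q$ satisfies*
$$
W(Y)\ge(q\kappa x^{1/q}-C_1\varepsilon)\,m .
$$

*Proof.* We first explain the order of the constants. The integer $K$ in Step 2 depends on $\varepsilon$ and the fixed data, but not on $D$. Lemma 4.3 is applied a number of times bounded in terms of $K$ and $\varepsilon$. The complexity of its inputs and outputs does not depend on the labels. We choose $D$ larger than the complexity of all these outputs. Constants implicit in $O(\varepsilon)$ do not depend on $\varepsilon$, $K$ or $D$.

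Consider sets $Y$ as in the statement, along a sequence $m\to\infty$, with $W:=W(Y)\le q\kappa x^{1/q}m$. It suffices to show that $W\ge(q\kappa x^{1/q}-O(\varepsilon))m$ along a subsequence.

*Step 1: discarding exceptional faces.* Let $Y'$ be the set of points with label less than $A$. Since $\#(Y\setminus Y')\le W/A=O(\varepsilon)m$, only $O(\varepsilon)m^q$ of the $k$-faces are not contained in $Y'$.

For large $m$, at most $\varepsilon m^q$ of the $k$-faces in $Y'$ have slack at most $m^{-qA-1}$. Otherwise Lemma 4.3 gives a product $S_1\times\dots\times S_q$ inside
$$
\{\sigma\in([0,R]^d)^q:0\le s(\sigma)\le m^{-qA-1}\},
$$
each factor of which contains at least $cm$ points of $Y'$. By (4.4), this product has volume at least $m^{-qA}$. But the displayed set has volume $O(m^{-qA-1})$, because with one vertex fixed the volume of $\{\operatorname{rad}\le t\}$ is proportional to $t^{dk}$.

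Call a $k$-face *good* if it is light in $\check C(Y,1)$, critical, contained in $Y'$, and has slack greater than $m^{-qA-1}$. By Lemma 4.1, the number $G$ of good faces satisfies
$$
G\ge(x-O(\varepsilon))m^q.
$$
In particular, $\#Y'\ge cm$.

*Step 2: sampling a hypergraph.* Choose $y_1,\dots,y_K$ independently and uniformly from $Y'$. Let $H$ consist of the $q$-sets $e$ for which $y_e:=(y_i)_{i\in e}$ is a good face. Then $\#H$ has mean $\binom Kq q!\,G/(\#Y')^q$, which is of order $K^q$, and variance $O(K^{2q-1})$. Also $1\le w\le1+q\theta+A$. For $K$ large, Chebyshev's inequality shows that with probability at least $1/2$,
$$
\#H\ge(1-\varepsilon)\,G\Big(\frac K{\#Y'}\Big)^q,\qquad\sum_iw(y_i)\le(1+\varepsilon)\frac{KW}{\#Y'}.
$$
On this event,
$$
(\#H)^{-1/q}\sum_iw(y_i)\le(1+O(\varepsilon))\frac W{x^{1/q}m}.\tag{4.5}
$$
By lightness, with probability $1-O(\log m/m)$ we also have $y_j\notin\Gamma(y_e)$ for all $e\in H$ and $j\notin e$.

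There are boundedly many possibilities for $H$ and for the labels $\ell_i=\ell(y_i)$. Each slack $s(y_e)$ lies in one of $O(\log m)$ dyadic intervals $[s_e,2s_e]$. By the pigeonhole principle, some family $\mathcal T\subset(Y')^K$ of density $m^{-o(1)}$ has all the preceding properties with the same $H$, $(\ell_i)$ and $(s_e)$. Passing to a subsequence, we assume that $H$ and $(\ell_i)$ do not depend on $m$.

Lemma 4.3 now gives sets $S_i^0\subset[0,R]^d$ such that, throughout their product and for every $e\in H$,
$$
y_e\text{ is critical},\qquad s_e\le s(y_e)\le2s_e,\qquad y_j\notin\Gamma(y_e)\ \text{ for }j\notin e.\tag{4.6}
$$
Moreover, $\mathcal T^0:=\mathcal T\cap\prod_iS_i^0$ has density $m^{-o(1)}$.

*Step 3: from small degrees to small volumes.* Suppose that we have sets $S_i^t\subset S_i^0$ of bounded complexity such that $\mathcal T^t:=\mathcal T\cap\prod_iS_i^t$ has density $m^{-o(1)}$. Fix $e\in H$, $i\in e$, and all coordinates except the $i$th. Let $\tau$ be the tuple of coordinates indexed by $e\setminus\{i\}$, and let $Z$ be the set of values of the $i$th coordinate that give an element of $\mathcal T^t$.

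For $z\in Z$, the face $\tau z$ is light. Each class in Lemma 4.2 therefore contains at most $1+\log m$ points of $Z$. So every point of $S_i^t$ lies in $O(\log m)$ of the sets $\Gamma(\tau z)$, $z\in Z$. Integrating,
$$
\sum_{z\in Z}\operatorname{vol}(\Gamma(\tau z)\cap S_i^t)\le C\log m\cdot\operatorname{vol}(S_i^t).
$$
Thus all but $O(m^{K-\varepsilon}\log m)$ elements of $\mathcal T^t$ satisfy
$$
V(\Gamma(y_e)\cap S_i^t)\le m^{-1+\varepsilon}\operatorname{vol}(S_i^t)\qquad\text{for all }e\in H,\ i\in e.\tag{4.7}
$$
The exceptions form a vanishing fraction of $\mathcal T^t$. The right side of (4.7) is just a real coefficient, so (4.7) is a condition of bounded complexity on $y$. Lemma 4.3 yields sets $S_i^{t+1}\subset S_i^t$ such that (4.7) holds throughout their product and $\mathcal T^{t+1}$ has density $m^{-o(1)}$.

Perform this refinement $KA/\varepsilon+2$ times. Every $S_i^t$ contains $m^{1-o(1)}$ points with label $\ell_i$, so (4.4) gives $\operatorname{vol}(S_i^t)\ge m^{-\ell_i-\varepsilon}\ge m^{-A}$. The product of the $K$ volumes therefore stays between $m^{-KA}$ and $R^{dK}$. Hence there is a step $t$ at which no volume decreases by more than a factor $m^\varepsilon$.

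Put $S_i:=S_i^{t+1}$. We use Lemma 4.4 with $\delta=m^{-A-3}$, here and in the next step. Together with (4.6) and (4.7), it gives (D2) and
$$
\operatorname{vol}(S_i)\ge m^{-\ell_i-\varepsilon},\qquad\operatorname{vol}(\Gamma(\sigma)\cap S_j)\le m^{-1+3\varepsilon}\operatorname{vol}(S_j)\tag{4.8}
$$
for all $i,j\le K$, $e\in H$ and $\sigma\in S_e$.

*Step 4: from a subsequence to all scales.* Consider the following assertion about a real number $m>1$. There exist sets $S_i\subset[0,R]^d$ of complexity at most $D$ that satisfy (D2) and
$$
V(S_i)\ge m^{-\ell_i-2\varepsilon},\qquad V(\Gamma(\sigma)\cap S_j)\le m^{-1+4\varepsilon}V(S_j)
$$
for all $i,j\le K$, $e\in H$ and $\sigma\in S_e$.

The exponents are rational, so this is a first-order assertion. The set of $m$ for which it holds is semi-algebraic, and hence a finite union of points and intervals. By (4.8) and Lemma 4.4, this set is unbounded. It therefore contains all large $m$.

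A further application of Lemma 4.4 gives, for all large $m$, sets that satisfy (D2) and
$$
\operatorname{vol}(S_i)\ge m^{-\ell_i-2\varepsilon},\qquad \operatorname{vol}(\Gamma(\sigma)\cap S_j)\le m^{-1+5\varepsilon}\operatorname{vol}(S_j).
$$
So the design with hypergraph $H$ and exponents $a_i=(\ell_i+2\varepsilon)/(1-5\varepsilon)$ is feasible. By (2.2) and (4.5),
$$
q\kappa\le(\#H)^{-1/q}\sum_i(1+q\theta+a_i)\le(1+O(\varepsilon))\frac W{x^{1/q}m},
$$
as required. $\square$

*Proof of Proposition 4.7.* Put $W_*:=(q\kappa x^{1/q}-C_1\varepsilon)m$. For $j\le C_0m$, let $E_j$ be the set of ordered $j$-point configurations in $[0,R]^d$ with $\beta\ge xm^q$.

The labeling of such a configuration uses $O(m^\varepsilon)$ containers. By Lemma 4.5, a container with label $a$ can be enlarged to a member of $\mathcal F_m$ of volume at most $Cm^{-a}$. There are $e^{o(m)}$ possible lists of enlarged containers and their labels. There are at most $(Cm^\varepsilon)^j$ ways to assign the coordinates to the members of a list. By Lemma 4.8, the labels of the points sum to at least $W_*-(1+q\theta)j$. Therefore
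$$
\operatorname{vol}(E_j)\le e^{O(m)}\,m^{\varepsilon j-W_*+(1+q\theta)j}.
$$
Since $1/j!\le e^mm^{-j}$, the probability in question is at most
$$
\sum_{j\le C_0m}\frac{m^{(-q\theta+o(1))j}}{j!}\operatorname{vol}(E_j)\le m^{-W_*+C_0\varepsilon m+o(m)}.
$$
Let $m\to\infty$ and then $\varepsilon\to0$. $\square$

### 4.5. Proofs of Theorems 2.1 and 2.3 and Corollary 2.4

Let $X:=r_n^{-1}\mathcal P_n$, which is a Poisson process on a torus of side $r_n^{-1}$. Write
$$
N=N_n,\quad\lambda=\lambda_n,\quad m=N^{1/q},\quad\theta=\alpha/\gamma,\quad\kappa=\kappa_{d,k}(\theta),\quad\eta=\frac1{10(k+3)},\quad T=N^\eta .
$$
Then $\lambda=m^{-q\theta+o(1)}$. Partition the torus into congruent cubical *cells* with side length in $[1,2]$. Their number is at most $n/\lambda=n^{O(1)}$.

Call a cell *heavy* if it contains more than $T$ points. Let $X^\circ$ be the set of points outside heavy cells, and let $h(X):=\#(X\setminus X^\circ)$. We control $X^\circ$ by a martingale argument, as in [YSA].

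**Lemma 4.9.** *For all $\delta,C_0>0$ and large $n$,*
$$
\mathbb P(h(X)>C_0m)\le2e^{-\frac12\eta C_0m\log N},\qquad\mathbb P\big(|\beta(X^\circ)-\mathbb E\beta(X)|>\delta N\big)\le e^{-N^{3/4}}.
$$

*Proof.* If $J$ is the number of points in a cell, then
$$
\mathbb E\,T^{J\mathbf 1\{J>T\}/2}\le1+\sum_{j>T}(C\lambda\sqrt T/j)^j\le1+2^{1-T}.
$$
Independence and Markov's inequality give the first claim. The same estimate shows that a heavy cell exists with probability at most $n^{O(1)}2^{-T}$. Since both Betti numbers are at most $(\#X)^q$, the Cauchy–Schwarz inequality gives $\mathbb E\beta(X^\circ)=\mathbb E\beta(X)+o(1)$.

Enumerate the cells, and let $X_i$ be obtained from $X$ by resampling the $i$th cell. Counting faces of dimensions $k$ and $k+1$ shows that $|\beta(X^\circ)-\beta(X_i^\circ)|\le b:=CT^{k+2}$. We claim that this difference vanishes outside an event $G_i$, determined within bounded distance of the $i$th cell, such that
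$$
\sum_i\mathbb P(G_i)\le N^{1+o(1)}.\tag{4.9}
$$

If $\lambda\le1$, let $G_i$ be the event that $X$ or $X_i$ has at least $k+2$ points within distance $2(k+2)$ of the cell. Outside $G_i$, all components meeting the cell have at most $k+1$ vertices. Neither they nor their subcomplexes carry $k$-dimensional homology, so the difference vanishes. Also $\sum_i\mathbb P(G_i)\le Cn\lambda^{k+1}\le Cv_n$.

If $\lambda>1$, let $G_i$ be the event that the unit balls around $X^\circ$, or those around $X_i^\circ$, fail to cover the closed 1-neighborhood of the cell. Outside $G_i$, the two unions of balls coincide, and the nerve theorem applies. Using a net of mesh $1/\log n$, we get
$$
\mathbb P(G_i)\le C(\log n)^de^{-\omega_df_*\lambda(1-1/\log n)^d}+C2^{-T}\le C(\log n)^d\,\frac{\max\{v_n,1\}}n.
$$
This proves (4.9) in both cases.

Now reveal the cells in order, generating a filtration $(\mathcal G_i)$. The increments of the Doob martingale of $\beta(X^\circ)$ are bounded by $b$. Its predictable quadratic variation is at most $b^2\sum_iZ_i$, where $Z_i:=\mathbb P(G_i\mid\mathcal G_{i-1})\in[0,1]$.

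Each $Z_i$ depends only on cells within bounded distance of the $i$th, so these variables split into boundedly many families of independent variables. By (4.9) and Chernoff's bound, $\sum_iZ_i\le N^{1+\eta}$ except with probability $O(e^{-N})$. Freedman's inequality [F] then gives
$$
\mathbb P\big(|\beta(X^\circ)-\mathbb E\beta(X^\circ)|>\delta N/2\big)\le2\exp\Big\{-\frac{cN^2}{b^2N^{1+\eta}+bN}\Big\}+O(e^{-N}).
$$
This proves the second claim, because $(2k+5)\eta<1/5$. $\square$

Let $X^\varepsilon$ be the set of points lying in cells with at least $\varepsilon m$ points. For fixed $\varepsilon$ and large $n$, these cells are heavy.

**Lemma 4.10.** *For each $C_0$ there is $C_2$ such that, for every fixed $\varepsilon>0$ and uniformly over configurations with $h(X)\le C_0m$,*
$$
-o(N)\le\beta(X)-\beta(X^\circ)\le\beta(X^\varepsilon)+C_2\varepsilon N+o(N).
$$

*Proof.* Let $Z$ consist of the points of $X^\circ$ within distance two of a heavy cell, and put $Y:=Z\cup(X\setminus X^\circ)$. There are at most $C_0m/T$ heavy cells, so $\#Y=O(m)$. Each point of $Z$ has $O(T)$ neighbors in $Z$. Hence the complex on $Z$ has $O(mT^k)=o(N)$ faces of dimension at most $k$.

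The complex on $X$ is the union of those on $X^\circ$ and $Y$, and their intersection is the complex on $Z$. By the Mayer–Vietoris sequence,
$$
\beta(X)=\beta(X^\circ)+\beta(Y)+o(N).
$$
This gives the lower bound.

For the upper bound, let $n_i$ be the number of points of $Y$ within distance two of the $i$th cell, so that $\sum_in_i=O(m)$. At most $\varepsilon m\sum_in_i^k\le C_2\varepsilon N$ of the $k$-faces of $Y$ have a vertex outside $X^\varepsilon$. Enlarging a complex increases $\beta_k$ by at most the number of added $k$-faces. Thus $\beta(Y)\le\beta(X^\varepsilon)+C_2\varepsilon N$. $\square$

*Proof of Theorem 2.1.* Note that $m\log N=o(N^{3/4})$. Since $C_0$ is arbitrary, Lemmas 4.9 and 4.10 show that for every $\delta>0$,
$$
\frac1{m\log N}\log\mathbb P\big(\beta(X)\le\mathbb E\beta(X)-\delta N\big)\to-\infty .
$$
The function $\kappa x^{1/q}$ is continuous, strictly increasing and unbounded on $[0,\infty)$. The LDP therefore follows once we prove that, for every $x>0$,
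$$
\frac1{m\log N}\log\mathbb P(A_x)\to-\kappa x^{1/q},\qquad A_x:=\{\beta(X)\ge\mathbb E\beta(X)+xN\}.\tag{4.10}
$$
Fix a small $\delta>0$, and let
$$
\Omega:=\{h(X)\le C_0m,\ |\beta(X^\circ)-\mathbb E\beta(X)|\le\delta N\}.
$$
By Lemma 4.9, we can choose $C_0$ so that $\mathbb P(\Omega^c)\le e^{-(\kappa x^{1/q}+1)m\log N}$ for large $n$.

*Upper bound.* On $\Omega$, at most $C_0/\varepsilon$ cells contain $\varepsilon m$ points or more. Join two of them if their distance is at most two, and let $Q_1,Q_2,\dots$ be the unions of the resulting connected classes. For large $n$, each $Q_j$ is isometric to a subset of a cube $[0,R]^d$, where $R$ depends on $C_0$ and $\varepsilon$. Moreover, $\beta(X^\varepsilon)=\sum_j\beta(X\cap Q_j)$.

Let $x_j$ be $\beta(X\cap Q_j)/N$ rounded down to a multiple of $\varepsilon^2$. If $\varepsilon$ is small enough, Lemma 4.10 gives $\sum_jx_j\ge x-2\delta$ on $A_x\cap\Omega$.

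There are $n^{O(1)}$ possible choices of $(Q_j)$, and boundedly many of $(x_j)$. For a fixed choice, independence and Proposition 4.7 give
$$
\mathbb P\big(\#(X\cap Q_j)\le C_0m,\ \beta(X\cap Q_j)\ge x_jN\text{ for all }j\big)\le\exp\Big\{-\Big(\kappa\sum_jx_j^{1/q}-o(1)\Big)m\log N\Big\}.\tag{4.11}
$$
Since $\sum_jx_j^{1/q}\ge(x-2\delta)^{1/q}$, letting $\delta\to0$ proves the upper bound in (4.10).

*Lower bound.* Choose a feasible design whose value in (2.2) is at most $\kappa+\delta$. Place a copy of its cube $[0,R]^d$ well inside the region where the density is bounded below. Let $Q$ be the union of the cells that meet the 3-neighborhood of this cube.

Apply Lemma 4.6 with $M=\lceil((x+3\delta)N/\#H)^{1/q}\rceil$. We obtain an event $E$, determined by $X\cap Q$, with
$$
\mathbb P(E)\ge\exp\big\{-\big((\kappa+\delta)(x+3\delta)^{1/q}+o(1)\big)m\log N\big\}.
$$
On $E$, the points in $Q$ are not adjacent to any others, so $\beta(X)\ge\beta(X\setminus Q)+(x+2\delta)N$. On $\Omega$, Lemma 4.10 applied to $X\setminus Q$ gives
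$$
\beta(X\setminus Q)\ge\beta(X^\circ\setminus Q)-o(N)\ge\beta(X^\circ)-O(T^{k+2})-o(N)\ge\mathbb E\beta(X)-2\delta N.
$$
Hence $E\cap\Omega\subset A_x$. For small $\delta$ we have $\mathbb P(\Omega^c)=o(\mathbb P(E))$, and letting $\delta\to0$ completes the proof. $\square$

*Proof of Theorem 2.3.* Take $\delta<\delta_0$ in the preceding proof. By (4.10), $\mathbb P(\Omega\mid A_x)\to1$. Deleting the points in heavy cells gives (ii).

If $x_j\le x-\delta_0$ for all $j$, then on $A_x\cap\Omega$,
$$
\sum_jx_j^{1/q}\ge(x-2\delta)(x-\delta_0)^{1/q-1}.
$$
For small $\delta$, the right side exceeds $x^{1/q}$. By (4.10) and (4.11), this case has vanishing conditional probability. Otherwise one of the sets $X\cap Q_j$, scaled back, satisfies (i). $\square$

*Proof of Corollary 2.4.* The binomial process is the Poisson process conditioned on $\{\#X=n\}$, an event of probability at least $cn^{-1/2}$. All upper bounds above therefore persist. They are superpolynomially small and $\beta\le n^q$, so the binomial and Poisson means differ by $o(N)$.

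For the lower bound, $E$ prescribes exactly $KM$ points in $Q$. The number of points outside $Q$ is independent of $E$ and is Poisson with mean $n-O(\lambda)$. By Stirling's formula,
$$
\mathbb P(E\cap\{\#X=n\})\ge\mathbb P(E)\exp\big\{-O\big(\log n+(M+\lambda)^2/n\big)\big\}=\mathbb P(E)\,e^{-o(m)}.
$$
The rest of both proofs is unchanged. $\square$

### 4.6. Proof of Theorem 3.4

Suppose first that $\rho_n^{k/q}=o(\log n)$. Then $\lambda_n=n^{-1/q+o(1)}$. Let $J$ be the number of points in components with at least $k+3$ vertices. A smaller component contributes to $\beta_{k,n}$ only if it is the boundary of a $(k+1)$-simplex. Hence $0\le\beta_{k,n}-U_n\le J^q$.

For $z\ge1$, bound $z^J$ by the sum of $\prod_iz^{\#Y_i}$ over all families $(Y_i)$ of disjoint connected sets with at least $k+3$ points each. The Mecke formula and Cayley's count of spanning trees give
$$
\log\mathbb Ez^J\le\sum_{j\ge k+3}z^j\,\frac{n\,j^{j-2}(C\lambda_n)^{j-1}}{j!}\le\rho_n\sum_{j\ge k+3}(Cz)^j\lambda_n^{j-k-2}.
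$$
Take $z=\lambda_n^{-1/(2k+6)}$. Since $j-k-2\ge j/(k+3)$, the right side is $O(\rho_n\lambda_n^{1/2})=o(1)$. Thus, for every $\delta>0$ and large $n$,
$$
\mathbb P(\beta_{k,n}-U_n\ge\delta\rho_n)\le2\exp\{-c(\delta\rho_n)^{1/q}\log n\}.
$$
By assumption, $\rho_n^{1/q}\log n/\rho_n\to\infty$. The two sequences are therefore exponentially equivalent at speed $\rho_n$ and obey the same LDP.

Conversely, suppose that $\rho_n^{k/q}\ge c\log n$ along a subsequence. Fix a feasible design. Use Lemma 4.6 to create an isolated condensate with $M$ of order $(x\rho_n)^{1/q}$. Since $n^{-1}\le\lambda_n\le1$ and $M\le n$ for large $n$, along the subsequence we obtain
$$
\log\mathbb P(\beta_{k,n}\ge x\rho_n)\ge-C(x\rho_n)^{1/q}\log n\ge-C'x^{1/q}\rho_n,
$$
where $C'$ does not depend on $x$. For large $x$, this contradicts the upper bound of an LDP with rate function $x\log(x/\mu)-x+\mu$. $\square$
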